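\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,fullpage,hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
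\newcommand{\HH}{\mathrm{H}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\Sl}{\mathbf{S}}
\newcommand{\ol}{\overline}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lift}{\mathrm{L}}
\newcommand{\clift}{\widetilde{\mathrm{L}}}
\newcommand{\slift}{\mathscr{L}}
\newcommand{\sod}{\mathsf{SOD}}
\newcommand{\psod}{\mathsf{pSOD}}

\begin{document}

\title{Lifting a morphism with fixed lift of the codomain,\\ without flatness or vanishing hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the lifts of a morphism of complexes along a square-zero extension, the lift of the codomain being fixed, with no flatness hypothesis and no vanishing of negative Ext groups. The lifts are the orbits of an explicit affine action on a torsor. As an application, semiorthogonal decompositions of a smooth and proper dg category are parametrised by an \'etale algebraic space, as conjectured by Belmans, Okawa and Ricolfi. We also show that semiorthogonal decompositions for arbitrary dg algebras lift along nilpotent extensions in positive characteristic, and that this fails in characteristic zero.
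\end{abstract}

\tableofcontents

\section{Introduction}

Lowen \cite{Low} developed an obstruction theory for complexes in the flat deformations of abelian categories of \cite{LVdB}. Geometric versions are due to Lieblich \cite{Lie} and Huybrechts--Thomas \cite{HT}. Belmans, Lowen, Okawa and Ricolfi \cite{BLOR} then treated a \emph{morphism} $s\colon F\to G$ for which a lift of $G$ is prescribed. Their Theorem~A attaches to $s$ a complex $C$ and an obstruction in $\HH^1(C)$. It states that, if the obstruction vanishes and $\HH^{-1}(C)=0$, the lifts form a torsor under $\HH^0(C)$. They point to a derived theory behind this hypothesis, and leave it undeveloped.

In this paper we describe the lifts in all cases, for extensions which need not be flat. We use the result to extend the deformation theory of semiorthogonal decompositions from schemes to dg categories.

\paragraph{Setup and notation}
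Gradings are cohomological. A \emph{square-zero extension} is a dg functor $\pi\colon\ol\cP\to\cP$, between dg categories with shifts and finite direct sums, which is the identity on objects, is surjective on Hom complexes, and has kernel $\cJ$ with $\cJ^2=0$.

A \emph{twisted complex} over $\cP$ is an object $X$ with an element $\delta_X\in\cP^1(X,X)$ such that $d\delta_X+\delta_X^2=0$. Twisted complexes form a pretriangulated dg category $\Tw\cP$, with differential
\begin{equation}\label{eq:D}
Df=df+\delta_Yf-(-1)^{|f|}f\delta_X,\qquad f\in\cP(X,Y).
\end{equation}
We write $\KK(\cP)$ for its homotopy category, and $\Ext^i(X,Y)$ for the cohomology of its Hom complexes. Since $\cJ^2=0$, the ideal $\cJ$ is a $\cP$-bimodule, and \eqref{eq:D} extends it to a dg bimodule over $\Tw\cP$. This is a dg version of the framework of \cite[\S3.2]{Low}.

\begin{example}\label{ex:inj}
Let $\ol R$ be a commutative ring, $\fb$ an ideal with $\fb^2=0$, and $R=\ol R/\fb$. Let $\ol\cC$ be \emph{any} $\ol R$-linear Grothendieck category, and $\cC$ its subcategory of objects killed by $\fb$. The functor $\Hom_{\ol R}(R,-)$ sends $I$ to its largest subobject $I[\fb]$ lying in $\cC$. It is right adjoint to an exact functor, so it restricts to $\Inj\ol\cC\to\Inj\cC$.

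This restriction is full, by injectivity. It is essentially surjective: if $I$ is the injective hull in $\ol\cC$ of $I'\in\Inj\cC$, then $I'\subseteq I[\fb]$ is both essential and split. As $\fb$ kills $I/I[\fb]$, its kernel is
\[
\cJ(I,J)=\Hom_\cC(I/I[\fb],J[\fb]),
\]
which has square zero. Passing to graded objects, with $d=0$, gives a square-zero extension which induces $\KK(\Inj\ol\cC)\to\KK(\Inj\cC)$.

In the flat setting of \cite{BLOR}, the ideal $\fb$ is a module over a quotient $R_0$ of $R$, and injectives are coflat. Writing a subscript $0$ for restriction to $R_0$, we then have $I/I[\fb]=\Hom_{R_0}(\fb,I_0)$. So $\cJ(F,H)$ is the complex $\RHom_{\cC_0}(\RHom_{R_0}(\fb,F_0),H_0)$ of \cite[Theorem~A]{BLOR}.
\end{example}

\paragraph{Deforming morphisms in the homotopy category}
Fix $\ol G\in\Tw\ol\cP$, put $G=\pi\ol G$, and let $s\colon F\to G$ be a closed morphism of degree $0$. (If $G$ is only isomorphic to $\pi\ol G$ in $\KK(\cP)$, we first compose $s$ with the given isomorphism.) Let
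\begin{equation}\label{eq:triangle}
F\xrightarrow{s}G\xrightarrow{j}H\xrightarrow{q}F[1]
\end{equation}
be given by the standard cone, with its inclusion and projection.

A \emph{lift} of an object $x$ along a functor $\Phi$ is an object $\ol x$ with an isomorphism $x\to\Phi\ol x$. Let $\lift(s\mid\ol G)$ be the set of isomorphism classes of lifts of $(F,s)$ along the functor of slice categories
\[
\KK(\ol\cP)/\ol G\to\KK(\cP)/G.
\]
This is the set of lifts of \cite[Definition~3.2]{BLOR}. We can also form the slices in the $\infty$-categories associated with $\Tw\ol\cP$ and $\Tw\cP$. The lifts of $(F,s)$ then form a space $\slift(s\mid\ol G)$, whose points we call \emph{coherent lifts}. We put $\clift(s\mid\ol G)=\pi_0\slift(s\mid\ol G)$. An elementary description of this set is given in Section~\ref{sec:homotopy}.

\begin{alphatheorem}\label{thm:A}
Let $\pi$ be any square-zero extension, and put $C=\cJ(F,H)$.
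\begin{enumerate}
\item There is a class $\mathfrak o(s)\in\HH^1(C)$ which vanishes if and only if $s$ has a lift, if and only if $s$ has a coherent lift.
\end{enumerate}
Assume from now on that $\mathfrak o(s)=0$.
\begin{enumerate}[resume]
\item The set $\clift(s\mid\ol G)$ is a torsor under $\HH^0(C)$. For every base point and every $i\geq1$ we have $\pi_i\slift(s\mid\ol G)\cong\HH^{-i}(C)$.
\item The group $\Ext^{-1}(F,G)$ acts on this torsor, and
\[
\lift(s\mid\ol G)=\clift(s\mid\ol G)\big/\Ext^{-1}(F,G).
\]
The action is $\gamma\cdot t=t+\partial_t(\gamma)$. Here, if $\ol F$ is the domain of $t$, the homomorphism
\[
\partial_t\colon\Ext^{-1}(F,G)\to\HH^0\cJ(F,G)\xrightarrow{j}\HH^0(C)
\]
is induced by the connecting map for the reduction of $\Hom(\ol F,\ol G)$. The action is affine:
\begin{equation}\label{eq:affine}
\partial_{t+\xi}(\gamma)=\partial_t(\gamma)-j\circ\gamma\circ q\circ\xi\qquad\text{for }\xi\in\HH^0(C).
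\end{equation}
\item The map $\clift(s\mid\ol G)\to\lift(s\mid\ol G)$ is bijective if and only if every $\partial_t$ is zero. This holds whenever $j\colon\Ext^{-1}(F,G)\to\Ext^{-1}(F,H)$ is zero.
\end{enumerate}
\end{alphatheorem}

For flat abelian deformations, the obstruction to the existence of a lift is \cite[Theorem~A(i)]{BLOR}. Part~(ii) has the form familiar from spaces of lifts of objects along linear extensions of $\infty$-categories, see \cite[Theorem~6.2.14]{BP}. Parts (iii) and~(iv) determine what remains of it in the triangulated category. For morphisms of coherent sheaves on a smooth variety in characteristic zero, with both ends varying, a controlling dg Lie algebra is constructed in \cite{ILM}.

\begin{remark}
For $G=0$ the action is trivial, and we recover the torsor of \cite{Low} for lifts of objects. Here the hypothesis $\HH^{-1}(C)=0$ would read $\HH^0\cJ(F,F)=0$, which in the setting of \cite{BLOR} fails whenever $R_0$ is a field and $\fb$ and $F_0$ are nonzero.

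In general the lifts are not a torsor under any vector space (Example~\ref{ex:three}). Moreover, $\HH^{-1}(C)=0$ does not by itself imply that they form an $\HH^0(C)$-torsor. Example~\ref{ex:counter} shows that part~(ii) of \cite[Theorem~A and Corollary~B]{BLOR} needs a condition on the rings, and Proposition~\ref{prop:rigid} determines for which rings the vanishing hypothesis suffices. The condition holds for small extensions of artinian local rings, so the application in op.~cit.\ is unaffected.
\end{remark}

\paragraph{Deforming morphisms in the derived category}
In Section~\ref{sec:derived} we deduce the following. Case~(a) removes the vanishing, flatness, noetherian and separation hypotheses from \cite[Corollary~B]{BLOR}, and the thickening no longer has to come from a base ring.

\begin{alphacorollary}\label{cor:B}
All conclusions of Theorem~\ref{thm:A} hold for a triangle \eqref{eq:triangle} and a lift $\ol G$ of $G$ in each of the following situations.
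\begin{enumerate}[label=\textnormal{(\alph*)}]
\item We lift along $\Perf\ol X\to\Perf X$, where $\ol X$ is a quasicompact scheme and $X$ is defined by a quasicoherent ideal $\cI$ with $\cI^2=0$. Here $C=\RHom_X(F,\cI\Lt_{\cO_X}H)$.
\item We lift along $\DD(\ol A)\to\DD(A)$, where $\ol A$ is any dg algebra over $\ol R$ and $A=\ol A\Lt_{\ol R}R$, with $R=\ol R/\fb$ and $\fb^2=0$. We assume that $F$ or $H$ has cohomology bounded above. Here $C=\RHom_A(F,\fb\Lt_RH)$.
\end{enumerate}
\end{alphacorollary}

\paragraph{Deforming semiorthogonal decompositions}
Let $A$ be a dg algebra over a commutative ring $R$, and fix $\ell\geq2$. For a commutative $R$-algebra $S$ put $A_S=A\Lt_RS$. Let $\sod^\ell_A(S)$ be the set of semiorthogonal decompositions
\[
\Perf A_S=\langle\cA_1,\dots,\cA_\ell\rangle,\qquad\Hom(\cA_m,\cA_i)=0\text{ for }m>i,
\]
where zero components are allowed. Let $\psod^\ell_A(S)$ be the subset on which all objects of $\cA_1,\dots,\cA_{\ell-1}$ are perfect as complexes of $S$-modules. If $A$ is proper, the two functors coincide.

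Recall that $A$ is \emph{of finite type} if it is homotopically finitely presented as a dg $R$-algebra. Smooth and proper dg algebras are of finite type \cite[Corollary~2.13]{TV}.

\begin{alphatheorem}\label{thm:C}
Let $A$ be a dg algebra of finite type over any commutative ring $R$.
\begin{enumerate}
\item The functor $\psod^\ell_A$ is an algebraic space, \'etale over $\Spec R$.
\item If $(R,I)$ is a henselian pair, then $\psod^\ell_A(R)\to\psod^\ell_A(R/I)$ is bijective.
\end{enumerate}
Moreover, let $\cD$ be a family of smooth and proper dg categories over a quasicompact and quasiseparated scheme $U$. Then there is an algebraic space, \'etale over $U$, whose points with values in a quasicompact and quasiseparated $U$-scheme $V$ are the $V$-linear semiorthogonal decompositions of $\cD_V$ of length $\ell$.
\end{alphatheorem}

The last assertion proves \cite[Conjecture~C]{BOR}, without the excellence assumption made there. For smooth and proper families of schemes over an excellent base, and for their admissible subcategories, it is proved in op.~cit. Part~(ii) contains \cite[Theorem~C]{BLOR}, which is the case of a smooth and proper scheme over a complete noetherian local ring. In (ii) one can neither replace $\psod$ by $\sod$, nor ``of finite type'' by ``proper'' (Example~\ref{ex:sharp}). For nilpotent ideals, however, no finiteness is required.

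\begin{alphatheorem}\label{thm:D}
Let $I$ be a nilpotent ideal of a commutative ring $R$, and let $A$ be any dg $R$-algebra. Then $\vartheta\colon\sod^\ell_A(R)\to\sod^\ell_A(R/I)$ is injective.
\begin{enumerate}
\item If $\HH^n(A)=0$ for $n\gg0$, then $\vartheta$ is bijective.
\item If some positive integer is zero in $R$, then $\vartheta$ is bijective.
\item If $R$ is an artinian local $\mathbb Q$-algebra with maximal ideal $I\neq0$, then there is an $A$ for which $\vartheta$ is not surjective.
\end{enumerate}
\end{alphatheorem}

So, over an artinian local ring which is not a field, all semiorthogonal decompositions lift from the residue field if and only if its characteristic is positive. The closest earlier results are \cite[\S7]{BOR}, for smooth and proper schemes, and Fushimi's \cite[Theorem~B]{Fus}. The latter also needs no smoothness or properness. It compares decompositions through restriction of scalars rather than base change, for categories whose graded Hom groups are bounded below.

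\section{Deformation theory for morphisms in the homotopy category}\label{sec:homotopy}

To prove Theorem~\ref{thm:A} we first solve the lifting problem for a fixed underlying graded object, and then show that this captures all coherent lifts. Write $F=(X,\delta)$. The complex $C=\cJ(F,H)$ is
\[
C^n=\cJ^{n+1}(F,F)\oplus\cJ^n(F,G),\qquad d_C(a,b)=(-Da,\ Db+sa).
\]

A \emph{graded lift} is a pair $p=(\ol\delta,\ol s)$ of morphisms in $\ol\cP$ which reduces to $(\delta,s)$. Graded lifts form a torsor under $C^0$, by the rule
\[
p+(a,b)=(\ol\delta-a,\ \ol s+b).
\]
We put
\[
\omega(p)=\bigl(d\ol\delta+\ol\delta{}^2,\ d\ol s+\delta_{\ol G}\,\ol s-\ol s\,\ol\delta\bigr)\in C^1,
\]
and call $p$ a \emph{strict lift} if $\omega(p)=0$. This means that $\ol F=(X,\ol\delta)$ is a twisted complex and that $\ol s\colon\ol F\to\ol G$ is closed.

\begin{lemma}\label{lem:strict}
The element $\omega(p)$ is a cocycle, and its class $\mathfrak o(s)\in\HH^1(C)$ is independent of $p$. Strict lifts exist if and only if $\mathfrak o(s)=0$, in which case they form a torsor under the cocycles in $C^0$.
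\end{lemma}

\begin{proof}
Write $\omega(p)=(c,e)$. From $dc=(d\ol\delta)\ol\delta-\ol\delta(d\ol\delta)$ we get $Dc=0$. The operator \eqref{eq:D} formed with $\ol\delta$ and $\delta_{\ol G}$ has square $f\mapsto-fc$. Applying this to $\ol s$ gives $De=-sc$. Hence $d_C\omega(p)=0$. Since $\cJ^2=0$, we have
\[
\omega(p+(a,b))=(c-Da,\ e+Db+sa)=\omega(p)+d_C(a,b),
\]
and the remaining assertions follow.
\end{proof}

The next statement is Lowen's crude lifting lemma \cite[\S3.3]{Low}, for twisted complexes. Its second part is a special case of Lemma~\ref{lem:strict}.

\begin{lemma}\label{lem:crude}
\begin{enumerate}
\item A closed morphism of degree $0$ in $\Tw\ol\cP$ is a homotopy equivalence if its reduction is one.
\item Every homotopy equivalence $u\colon F\to\pi\ol F{}'$ is the reduction of a homotopy equivalence $\ol u\colon\ol F\to\ol F{}'$ with $\pi\ol F=F$.
\end{enumerate}
\end{lemma}

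\begin{proof}
For (i), lift a contraction of the reduced cone to a morphism $\sigma$. Then $D\sigma=1+n$, where $n\in\cJ$ is closed, so $\sigma(1-n)$ is a contraction. For (ii), the complex $\cJ(F,\cone u)$ is acyclic because $\cone u$ is contractible. So $u$ has a strict lift by Lemma~\ref{lem:strict}, and (i) applies to it.
\end{proof}

Let $\Sl(G)$ be the homotopy category of the slice of $\Tw\cP$ over $G$. Its objects are closed morphisms $y\colon Y\to G$ of degree $0$. A morphism $(Y,y)\to(Y',y')$ is represented by a pair $(u,h)$, where $u\colon Y\to Y'$ is closed of degree $0$ and $h\in\cP^{-1}(Y,G)$ satisfies $Dh=y-y'u$. The equivalence relation and the composition are
\begin{equation}\label{eq:slice}
(u,h)\sim(u+Dv,\ h-y'v+Dw),\qquad(u',h')\circ(u,h)=(u'u,\ h+h'u),
\end{equation}
where $v$ and $w$ have degrees $-1$ and $-2$. The morphism $(u,h)$ is invertible if and only if $u$ is a homotopy equivalence.

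The set of components of a homotopy fibre depends only on the fundamental groupoids. Therefore $\clift(s\mid\ol G)$ is the set of isomorphism classes of lifts of $(F,s)$ along $\Sl(\ol G)\to\Sl(G)$. We write such a lift as $(\ol F,\ol s;u,h)$. Forgetting $h$ gives a surjection onto $\lift(s\mid\ol G)$, and a strict lift defines the coherent lift $(\ol F,\ol s;1,0)$.

\begin{proposition}\label{prop:strictify}
Every coherent lift is isomorphic to a strict one. Two strict lifts $p$ and $p'$ are isomorphic as coherent lifts if and only if $p'-p$ is a coboundary in $C^0$.
\end{proposition}

\begin{proof}
Given $(\ol F{}',\ol s{}';u,h)$, choose $\ol u\colon\ol F\to\ol F{}'$ as in Lemma~\ref{lem:crude}, and any preimage $\ol h$ of $h$. Then
\begin{equation}\label{eq:strictify}
\ol s=\ol s{}'\,\ol u+D\ol h
\end{equation}
is a strict lift of $s$. The pair $(\ol u,\ol h)$ is an isomorphism $(\ol F,\ol s)\to(\ol F{}',\ol s{}')$ reducing to $(u,h)$. This proves the first assertion.

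Let $p=(\ol\delta,\ol s)$ and $p'=(\ol\delta{}',\ol s{}')$ be strict lifts. They are isomorphic as coherent lifts if and only if some isomorphism $p\to p'$ in $\Sl(\ol G)$ reduces to the identity in $\Sl(G)$. By lifting the elements $v$ and $w$ in \eqref{eq:slice}, we can choose a representative which reduces to the pair $(1,0)$ itself. It then has the form $(1-a,-b)$ with $(a,b)\in C^{-1}$. Such a pair is a morphism $p\to p'$ exactly when
\[
\ol\delta{}'-\ol\delta-Da=0\qquad\text{and}\qquad-Db=\ol s-\ol s{}'+sa,
\]
that is, when $p'=p+d_C(a,b)$. It is then an isomorphism, since $1-a$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:strict} and Proposition~\ref{prop:strictify} give (i) and the first assertion of~(ii).

To compute the homotopy groups, take a strict lift $(\ol F,\ol s)$ as base point, and put $\ol H=\cone\ol s$. By Lemma~\ref{lem:crude}(i), the loop space of $\slift(s\mid\ol G)$ is the fibre over the identity of the map of endomorphism spaces
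\[
\operatorname{Map}_{/\ol G}(\ol F,\ol F)\to\operatorname{Map}_{/G}(F,F).
\]
The target is the fibre over $s$ of the map $\operatorname{Map}(F,F)\to\operatorname{Map}(F,G)$ given by composition with $s$. Subtracting the identity identifies it with the Dold--Kan space of $\tau^{\leq0}(\Hom(F,H)[-1])$. The same holds, compatibly, for the source. The exact sequence
\begin{equation}\label{eq:ses}
0\to C\to\Hom(\ol F,\ol H)\to\Hom(F,H)\to0
\end{equation}
now identifies the loop space with the Dold--Kan space of $\tau^{\leq0}(C[-1])$. This proves~(ii).

For (iii), let a cocycle $\gamma\in\cP^{-1}(F,G)$ act by
\[
\gamma\cdot(\ol F,\ol s;u,h)=(\ol F,\ol s;u,h+\gamma).
\]
By \eqref{eq:slice} this defines an action of $\Ext^{-1}(F,G)$ on $\clift(s\mid\ol G)$, and the map to $\lift(s\mid\ol G)$ is invariant. Suppose that $t=(\ol F,\ol s;u,h)$ and $t'=(\ol F{}',\ol s{}';u',h')$ have the same image. Then there are a homotopy equivalence $\varphi\colon\ol F\to\ol F{}'$ and morphisms $g$ and $v$ with $Dg=\ol s-\ol s{}'\varphi$ and $Dv=\pi(\varphi)u-u'$. The element
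\[
\gamma=h'-h-\pi(g)u-\pi(\ol s{}')v
\]
is closed, and \eqref{eq:slice} shows that $(\varphi,g)$ is an isomorphism from $\gamma\cdot t$ to $t'$. So the fibres are the orbits.

Now let $t$ be the strict lift $(\ol\delta,\ol s)$, and let $\ol\gamma$ be a preimage of $\gamma$. By \eqref{eq:strictify} with $\ol u=1$, the class $\gamma\cdot t$ is represented by $(\ol\delta,\ol s+D\ol\gamma)$, where
\[
D\ol\gamma=d\ol\gamma+\delta_{\ol G}\,\ol\gamma+\ol\gamma\,\ol\delta\in\cJ^0(F,G).
\]
This cocycle represents the image of $\gamma$ under the connecting map, so $\gamma\cdot t=t+\partial_t(\gamma)$. Adding $\xi=(a,b)$ to $t$ changes $D\ol\gamma$ by $-\gamma a$, which is \eqref{eq:affine}.

The first assertion of (iv) follows from (iii). By naturality, $\partial_t$ is also the composite
\begin{equation}\label{eq:factor}
\Ext^{-1}(F,G)\xrightarrow{j}\Ext^{-1}(F,H)\to\HH^0(C),
\end{equation}
where the second arrow is the connecting map of \eqref{eq:ses}. This gives the second assertion.
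\end{proof}

The correction term in \eqref{eq:affine} is already visible over a point.

\begin{example}\label{ex:three}
Consider complexes of free modules along $\ol R=k[\epsilon]/(\epsilon^2)\to k$. Take $F=k\oplus k[-1]$, $\ol G=\ol R$ and $s=0$. Then $\clift(s\mid\ol G)=k^2$. The point $(a,b)$ is the complex $\ol R\xrightarrow{a\epsilon}\ol R$ in degrees $0$ and $1$, with the map $b\epsilon$ to $\ol G$. An element $\gamma\in\Ext^{-1}(F,G)=k$ acts by $(a,b)\mapsto(a,b+\gamma a)$. If $k$ has $m$ elements there are therefore $2m-1$ isomorphism classes of lifts, and they are not a torsor under any $k$-vector space.
\end{example}

We finish by examining the hypothesis $\HH^{-1}(C)=0$. Let $\ol R$ be noetherian, and $R=\ol R/\fb$ with $\fb^2=0$. Call $\pi$ \emph{flat over $\ol R\to R$} if $\ol\cP$ is $\ol R$-linear with degreewise flat Hom complexes, and $\cJ=\fb\ol\cP$. Flat abelian deformations give such extensions, by \cite[\S5]{Low} and because products of flat $\ol R$-modules are flat.

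\begin{proposition}\label{prop:rigid}
The following are equivalent.
\begin{enumerate}
\item For all $\pi$ flat over $\ol R\to R$ and all $(s,\ol G)$ with $\HH^{-1}(C)=0$, the map $\clift(s\mid\ol G)\to\lift(s\mid\ol G)$ is bijective.
\item Every $\ol R$-module $N$ with $\Tor_2^{\ol R}(R,N)=0$ satisfies $\Tor_1^{\ol R}(R,N)=0$.
\end{enumerate}
They hold if $\ol R$ is artinian local and its maximal ideal kills $\fb$.
\end{proposition}

\begin{proof}
All tensor products and Tor groups are over $\ol R$. Assume (ii), and choose a strict lift, if there is one. Put $M=\Hom(\ol F,\ol H)$, so that $C=\fb\otimes M$, and let $N$ be the cokernel of $M^{-1}\to M^0$. By adding a free summand to $M^{-2}$, we can extend this presentation to a flat resolution of $N$. Hence $\HH^{-1}(C)$ surjects onto $\Tor_1(\fb,N)=\Tor_2(R,N)$. If $\HH^{-1}(C)=0$, it follows that $\fb\otimes N\to N$ is injective. So is its restriction $\HH^0(C)\to\HH^0(M)$. The second arrow in \eqref{eq:factor} is therefore zero, which proves~(i).

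Conversely, let $P$ be a free resolution of a module $N$. In the category of complexes of free modules take $\ol G=\ol R\oplus P$ and $F=R$. Let $s$ be the inclusion, and $t$ its obvious lift. Then $C\simeq\fb\otimes P$, so $\HH^{-1}(C)=\Tor_2(R,N)$, and $\partial_t$ is the injection $\Tor_1(R,N)\to\fb\otimes N$. As $q$ is nullhomotopic, Theorem~\ref{thm:A} gives
\begin{equation}\label{eq:bN}
\clift(s\mid\ol G)\cong\fb\otimes N,\qquad\lift(s\mid\ol G)\cong\fb N,
\end{equation}
and the comparison map is multiplication. So (i) implies~(ii).

Finally, let $\ol R$ be artinian local with residue field $k$, and let $\fb$ be a $k$-vector space, which we may assume to be nonzero. Then $\Tor_1(\fb,N)=0$ gives $\Tor_1(k,N)=0$, so that $N$ is flat.
\end{proof}

\begin{example}\label{ex:counter}
Take
\[
\ol R=k[[x]][y]/(y^2),\qquad\fb=(xy),\qquad R_0=\ol R/(y),\qquad N=\ol R/(x).
\]
As $y\fb=0$, these rings satisfy the standing assumptions of \cite{BLOR}. We can take $P=(\ol R\xrightarrow{x}\ol R)$, and $\fb\cong k[[x]]$. For the morphism $s$ just constructed we get $\HH^{-1}(C)=0$ and $\HH^0(C)=k$. But $\fb N=0$, so by \eqref{eq:bN} there is exactly one isomorphism class of lifts.

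This is an example in $\Perf(\Spec\ol R)$. For one in the homotopy category of injective modules, tensor the complexes with the injective hull of $k$. By Matlis duality, the Hom complexes which enter Theorem~\ref{thm:A} are unchanged.
\end{example}

\section{Restriction to derived categories}\label{sec:derived}

As in \cite[\S6]{Low} and \cite[\S3]{BLOR}, we obtain statements about derived categories by passing to subcategories. Let $\ol{\mathcal T}\subseteq\Tw\ol\cP$ and $\mathcal T\subseteq\Tw\cP$ be full dg subcategories with $\pi\ol{\mathcal T}\subseteq\mathcal T$, containing $\ol G$ and $F$ respectively. Suppose that
\begin{equation}\label{eq:closed}
\text{the domain of every strict lift of $s$ lies in $\ol{\mathcal T}$.}
\end{equation}
By Proposition~\ref{prop:strictify}, lifting along $\ol{\mathcal T}\to\mathcal T$ then gives the same set of lifts, and an equivalent space of coherent lifts. So Theorem~\ref{thm:A} applies.

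We need a standard form of Nakayama's lemma. Let $I\subset R$ be a nilpotent ideal and $A$ a dg $R$-algebra. Write $i^*\colon\DD(A)\to\DD(A_{R/I})$ for base change and $i_*$ for restriction of scalars. Tensoring with the $I$-adic filtration of $R$ gives every $N\in\DD(A)$ a finite functorial filtration with graded pieces
\begin{equation}\label{eq:filtration}
i_*\bigl(i^*N\Lt_{R/I}I^n/I^{n+1}\bigr).
\end{equation}

\begin{lemma}\label{lem:nak}
Let $M,N\in\DD(A)$.
\begin{enumerate}
\item If $i^*N=0$, then $N=0$.
\item If $i^*M$ is perfect, then so is $M$.
\item If $M$ is perfect, then $\RHom(M,N)=0$ if and only if $\RHom(i^*M,i^*N)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:filtration}. The same filtration and adjunction show that $\RHom(M,-)$ commutes with direct sums if $\RHom(i^*M,-)$ does, which is (ii). For (iii), apply (i) to the complex of $R$-modules $\RHom(M,N)$, whose derived reduction is $\RHom(i^*M,i^*N)$.
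\end{proof}

In the situation of Corollary~\ref{cor:B}(b), replace $\ol A$ by a dg algebra which is semifree as a complex of $\ol R$-modules, so that $A=\ol A/\fb\ol A$. Let $\ol\cP$ and $\cP$ consist of the direct sums of shifts of $\ol A$ and of $A$. Twisted complexes are then the dg modules which are free as graded modules. Such modules need not be h-projective. As in the comparison of homotopy and derived deformations in \cite{ELO}, this is where boundedness enters.

\begin{lemma}\label{lem:hproj}
Let $\ol Y\in\Tw\ol\cP$. If $Y=\pi\ol Y$ is h-projective with cohomology bounded above, then $\ol Y$ is h-projective.
\end{lemma}

\begin{proof}
An h-projective $A$-module is h-flat over $R$. So the exact sequence
\[
0\to\fb\otimes_RY\to\ol Y\to Y\to0
\]
shows that $\ol Y$ has cohomology bounded above. Let $\ol P\to\ol Y$ be a semifree resolution, with cone $\ol Q$. Since $\pi\ol P$ computes $\ol Y\Lt_{\ol R}R$, the module $Q=\pi\ol Q$ is h-projective with cohomology bounded above.

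As $\ol Q$ is acyclic, the same exact sequence for $\ol Q$ gives $\HH^n(Q)\cong\HH^{n+1}(\fb\Lt_RQ)$. If $Q$ had a top nonzero cohomology group $\HH^n(Q)$, the right-hand side would vanish. Thus $Q$ is acyclic, and hence contractible. By Lemma~\ref{lem:crude}(i), the map $\ol P\to\ol Y$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For (b), let $\ol{\mathcal T}$ and $\mathcal T$ consist of the h-projective twisted complexes. These are enhancements of $\DD(\ol A)$ and $\DD(A)$, and $\cJ(F,H)=\Hom_A(F,\fb\otimes_RH)$ computes the stated complex. For a strict lift of $s$, Lemma~\ref{lem:hproj} shows that either $\ol F$ or $\cone\ol s$ is h-projective. Since $\ol G$ is h-projective, both are. This is \eqref{eq:closed}.

For (a), note that $X$ and $\ol X$ have the same affine open subsets, and consider presheaves of modules on the poset of these subsets. By Zariski descent, $E\mapsto(U\mapsto\mathbf R\Gamma(U,E))$ identifies $\Perf X$ with a full subcategory of the enhanced derived category of presheaves. It consists of the complexes $M$ for which every $M(U)$ is perfect and every map
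\[
M(U)\otimes_{\cO(U)}\cO(V)\to M(V),\qquad V\subseteq U,
\]
is a quasi-isomorphism. The same holds for $\ol X$. Derived restriction and derived tensor products are computed on each $U$ separately.

Let $P_U$ be the presheaf with $P_U(V)=\cO_{\ol X}(V)$ for $V\subseteq U$, and $P_U(V)=0$ otherwise. These are projective generators, and so are their reductions to $X$. Let $\ol\cP$ consist of the graded objects whose terms are direct sums of the $P_U$. Reduction modulo $\cI$ is a square-zero extension, with $\cJ(F,H)=\Hom(F,\cI\otimes H)$.

Let $\ol{\mathcal T}$ and $\mathcal T$ consist of the bounded above complexes which represent perfect complexes. By quasicompactness they are enhancements of $\Perf\ol X$ and $\Perf X$, and $\cJ(F,H)$ computes the stated complex. The domain of a strict lift is bounded above. It satisfies the two conditions on $M$ by Lemma~\ref{lem:nak}(ii) and (i), applied to the rings $\cO_{\ol X}(V)$. So \eqref{eq:closed} holds again.
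\end{proof}

\section{Deformations and moduli of semiorthogonal decompositions}\label{sec:sod}

Following an idea of Kuznetsov, \cite{BLOR,BOR} encode a semiorthogonal decomposition by the induced decomposition of the diagonal. We decompose the generator $A$ instead, because it is perfect whether or not $A$ is smooth. Generators are also used in \cite{BOR}, to show that the functor of decompositions is limit-preserving.

Let $\cA$ and $\cB$ be triangulated subcategories with $\Hom(\cB,\cA)=0$. We write $\cB*\cA$ for the category of objects $M$ admitting a triangle $M_\cB\to M\to M_\cA$ with $M_\cB\in\cB$ and $M_\cA\in\cA$. Recall that it is triangulated, and that the triangle is functorial in $M$. By a \emph{decomposition triangle} for $A$ we mean an exact triangle
\[
F\to A\to H\to F[1]\qquad\text{in $\Perf A$, with $\RHom(F,H)=0$.}
\]
Such triangles are preserved by base change.

\begin{lemma}\label{lem:dictionary}
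Sending a decomposition triangle to $\langle\thick H,\thick F\rangle$ identifies the space of decomposition triangles, with middle term fixed, with the discrete set $\sod^2_A(R)$. For two such triangles,
\begin{equation}\label{eq:inclusion}
\thick H\subseteq\thick H'\iff\RHom(F',H)=0.
\end{equation}
Moreover, $\sod^\ell_A(R)$ is the set of sequences $(F_i\to A\to H_i)_{1\leq i<\ell}$ in $\sod^2_A(R)$ such that $\RHom(F_{i+1},H_i)=0$ for $1\leq i<\ell-1$. Such a sequence lies in $\psod^\ell_A(R)$ if and only if all $H_i$ are perfect over $R$.
\end{lemma}

\begin{proof}
The category $\thick F*\thick H$ is closed under summands, because an idempotent of an object acts on its functorial triangle and splits it. It contains $A$, so it equals $\Perf A$. Conversely, the components of a semiorthogonal decomposition are generated by the projections of $A$.

Since $\thick H'$ is the right orthogonal of $\thick F'$, we get \eqref{eq:inclusion}. When it holds, the map $\RHom(H',H)\to\RHom(A,H)$ is an isomorphism, so the space of maps $H'\to H$ under $A$ is contractible. Hence triangles which define the same decomposition are isomorphic through a contractible space of isomorphisms.

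Finally, a decomposition of length $\ell$ amounts to the increasing chain of left admissible subcategories $\langle\cA_1,\dots,\cA_i\rangle=\thick H_i$.
\end{proof}

\begin{proposition}\label{prop:lift}
Let $R=\ol R/\fb$ with $\fb^2=0$, let $\ol A$ be a dg $\ol R$-algebra, and put $A=\ol A_R$. Every decomposition triangle $F\to A\to H$ in which $H$ has cohomology bounded above lifts to a decomposition triangle for $\ol A$. If $H$ is perfect over $R$, then its lift is perfect over $\ol R$.
\end{proposition}

\begin{proof}
Since $F$ is perfect, we have $\RHom(F,\fb\Lt_RH)=\fb\Lt_R\RHom(F,H)=0$. Corollary~\ref{cor:B}(b), with $\ol G=\ol A$, provides a lift $\ol F\to\ol A$. Let $\ol H$ be its cone. By Lemma~\ref{lem:nak}, the modules $\ol F$ and $\ol H$ are perfect and $\RHom(\ol F,\ol H)=0$. The last assertion is Lemma~\ref{lem:nak}(ii) for the algebra $\ol R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}, injectivity and part \textnormal{(i)}]
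By Lemma~\ref{lem:nak}(iii), the condition \eqref{eq:inclusion} holds over $R$ if and only if it holds over $R/I$. This proves that $\vartheta$ is injective. It also reduces surjectivity, in both (i) and (ii), to the case $\ell=2$. If $A$ has cohomology bounded above, then so does every perfect module over every $A_{R/I^n}$. Thus (i) follows from Proposition~\ref{prop:lift} by induction on $n$.
\end{proof}

\paragraph{Algebraisation}
We use two results of To\"en and Vaqui\'e on a dg $R$-algebra $A$ of finite type. First, $A$ is smooth, so every $A_S$-module which is perfect over $S$ is perfect over $A_S$ \cite[Proposition~2.14, Lemma~2.8]{TV}. Second, the stack $\cM_A$ of such modules is locally geometric and locally of finite presentation \cite[Theorem~3.6]{TV}. We restrict this stack to ordinary commutative $R$-algebras. It is then a union of open substacks which are higher Artin stacks, locally of finite presentation over $R$.

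\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\cN(S)$ be the space of morphisms $A_S\to H$ with $H\in\cM_A(S)$. By adjunction, such a morphism amounts to a morphism $S\to H$ in $\Perf S$. Let $B$ be the path algebra over $R$ of the quiver $\bullet\to\bullet$. It is of finite type, and $\cM_B$ parametrises morphisms of perfect complexes. Therefore
\[
\cN=\cM_A\times_{\cM_R\times\cM_R}\cM_B,
\]
where the two maps are $H\mapsto(S,H)$ and (source, target). So $\cN$ is locally geometric and locally of finite presentation.

For a point of $\cN(S)$, the fibre $F$ of $A_S\to H$ is perfect over $A_S$. Hence $\RHom(F,H)$ is a perfect complex of $S$-modules, whose formation commutes with base change. Its vanishing defines an open substack $\cN^\circ\subseteq\cN$. By Lemma~\ref{lem:dictionary},
\[
\cN^\circ\simeq\psod^2_A.
\]
In particular $\cN^\circ$ is a sheaf of sets.

The same argument shows that \eqref{eq:inclusion} is an open condition on $\cN^\circ\times_R\cN^\circ$. So the diagonal of $\cN^\circ$ is an open immersion, and its smooth atlases are representable by schemes. Thus $\cN^\circ$ is an Artin stack with trivial stabilisers, that is, an algebraic space. It is locally of finite presentation over $R$. It is formally \'etale by Proposition~\ref{prop:lift} and the injectivity in Theorem~\ref{thm:D}. Hence it is \'etale. By Lemma~\ref{lem:dictionary}, the functor $\psod^\ell_A$ is open in the $(\ell-1)$-fold product of $\cN^\circ$ over $R$. This proves~(i).

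Let $(R,I)$ be a henselian pair. Every sheaf of sets on the small \'etale site of $\Spec R$ has the same global sections as its restriction to $\Spec R/I$ \cite[Tag~09ZH]{Stacks}. For the sheaf represented by an \'etale algebraic space, this restriction is represented by the base change. So (i) implies~(ii).

Finally, we regard the family $\cD$ as an idempotent complete $\Perf U$-linear category which over each affine open has the form $\Perf A$, with $A$ smooth and proper. The spaces $\sod^\ell_A=\psod^\ell_A$ represent the same functor on overlaps, so they glue to an algebraic space \'etale over $U$. Every decomposition over an affine base is linear, because its components are thick. So the glued space has the required points on affine schemes which map into an affine open of $U$. Linear semiorthogonal decompositions satisfy fppf descent \cite[Theorem~1.4]{AE}, and in particular Zariski descent. The description therefore holds for all $V$.
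\end{proof}

\begin{example}\label{ex:sharp}
Let $R=k[[t]]$. The algebra $A=R[t^{-1}]$ is of finite type, and $A_k=0$. So $\sod^2_A(R)\to\sod^2_A(k)$ is not injective.

Next, let $x$ be a nonzero linear form on $\mathbb P^1_R$, put $P=\cone(tx\colon\cO(-1)\to\cO)$, and let $A=\RHom(P,P)$. This dg algebra is proper. The special fibre of $P$ is $\cO\oplus\cO(-1)[1]$, and $\cO\to P_k\to\cO(-1)[1]$ is a decomposition triangle for $A_k$. It does not lift, because all objects of $\thick P$ have rank zero.
\end{example}

\paragraph{Unbounded dg algebras}
It remains to prove parts (ii) and (iii) of Theorem~\ref{thm:D}. Put $R_0=R/I$, and choose a Tate resolution $T\to R_0$ over $R$ \cite[\S6.1]{Avr}. Thus $T$ is a graded-commutative dg algebra quasi-isomorphic to $R_0$, obtained from $R$ by adjoining exterior variables of odd negative degree and divided power variables of even negative degree. Put $S=T\otimes_RT$, with its augmentation to $R_0$. Lemma~\ref{lem:dictionary} applies equally to $A_T$ and $A_S$. The characteristic enters through the following lemma.

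\begin{lemma}\label{lem:divided}
Assume that a positive integer $m$ is zero in $R$. If $Q\in\Perf A_S$ satisfies $Q\Lt_SR_0=0$, then $Q=0$.
\end{lemma}

\begin{proof}
Exterior variables have square zero. For a divided power $y^{(r)}$ with $r\geq1$, the element
\[
(y^{(r)})^m=\frac{(rm)!}{(r!)^m}\,y^{(rm)}
\]
is a multiple of $m!$, hence zero. So every homogeneous element of $S$ of negative degree is nilpotent. Write $S$ as the filtered union of its finitely generated dg $R$-subalgebras $S_\lambda$. The dg ideal $J_\lambda=\ker(S_\lambda\to R_0)$ is generated by $I$ and finitely many elements of negative degree, so it is nilpotent.

The homotopy colimit of the $A_S$-modules $Q\Lt_{S_\lambda}R_0$ is $Q\Lt_SR_0=0$. As $Q$ is compact, the map $Q\to Q\Lt_{S_\lambda}R_0$ is zero for some $\lambda$. Under the adjunction for $A_S\to A_S\Lt_{S_\lambda}R_0$ this map corresponds to the identity. Hence $Q\Lt_{S_\lambda}R_0=0$. Each $J_\lambda^n/J_\lambda^{n+1}$ is a complex of $R_0$-modules, so its derived tensor product with $Q$ vanishes too. Since $J_\lambda$ is nilpotent, $Q=0$.
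\end{proof}

The next proof is a descent argument in the spirit of \cite{Ela}. It ends with a d\'evissage of the kind used in \cite[\S7]{BOR} and \cite{Fus}.

\begin{proof}[Proof of Theorem~\ref{thm:D}\textnormal{(ii)}]
Identify $\DD(A_{R_0})$ with $\DD(A_T)$, and let $F\to A_T\to H$ be a decomposition triangle. The two inclusions $T\to S$ give decomposition triangles $F_r\to A_S\to H_r$ for $r=1,2$. Both reduce to the given one over $R_0$. So the projection of $F_1$ to $\thick H_2$ has zero reduction, and it vanishes by Lemma~\ref{lem:divided}. By symmetry $\thick F_1=\thick F_2$, and hence also $\thick H_1=\thick H_2$.

Let $\widehat\cA$ and $\widehat\cB$ be the localising subcategories of $\DD(A_T)$ generated by $H$ and $F$. Since $F$ is compact they are semiorthogonal. The category $\widehat\cB*\widehat\cA$ is localising and contains $A_T$, so it is all of $\DD(A_T)$. Both subcategories are stable under derived tensor product with $R_0$-modules. Put
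\[
\cA'=(i^*)^{-1}\widehat\cA,\qquad\cB'=(i^*)^{-1}\widehat\cB.
\]
By \eqref{eq:filtration} and adjunction, $\Hom(\cB',\cA')=0$.

The module $i^*i_*F=F\otimes_RT$ is the restriction of $F_1$ along the second inclusion $A_T\to A_S$. The restriction of $F_2$ along the same inclusion is the tensor product of the $A_T$-module $F$ with the complex of $R$-modules $T$, which lies in $\widehat\cB$. As $F_1\in\thick F_2$, we obtain $i^*i_*F\in\widehat\cB$. The functor $i^*i_*$ preserves direct sums, so $i_*\widehat\cB\subseteq\cB'$. Likewise $i_*\widehat\cA\subseteq\cA'$.

Thus the triangulated category $\cB'*\cA'$ contains the image of $i_*$. By \eqref{eq:filtration} it contains $A$. The resulting triangle $F'\to A\to H'$ reduces to $F\to A_T\to H$, by uniqueness of the decomposition of $A_T$ with respect to $\widehat\cA$ and $\widehat\cB$. It is a decomposition triangle by Lemma~\ref{lem:nak}.
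\end{proof}

In characteristic zero a divided power variable is a polynomial variable, which can be inverted. Over a sufficiently large algebra, such a localisation can be carried out inside the perfect modules.

\begin{lemma}\label{lem:big}
Let $V$ be a vector space of countably infinite dimension over a field $k$, and let $E=\End_k(V)$. The polynomial algebra $E[x]$ has a decomposition triangle with $F\neq0$ and $H\neq0$.
\end{lemma}

\begin{proof}
For a vector space $U\cong V$, put $\underline U=\Hom_k(V,U)[x]$. This is a free right $E[x]$-module of rank one, and $\Hom(\underline U,\underline U')=\Hom_k(U,U')[x]$. Let $W=V[z]$, and let $n\colon W\to W$ discard the constant term and divide by $z$. Then $nz=1$, $\ker n=V$, and $n$ is locally nilpotent. Put
\[
H=\cone(1-xz\colon\underline W\to\underline W),
\]
and let $F$ be the fibre of $E[x]=\underline V\subset\underline W\to H$. Cancelling $\underline V$, and identifying $W/V$ with $W$ by means of $n$, gives
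\[
F[1]\cong\cone(n-x\colon\underline W\to\underline W).
\]
The map $n-x$ raises the degree in $x$ of every nonzero element. So it is not surjective, and $F\neq0$.

Let $z$ act on $\End_k(W)$ by composition on the left. The operator $1-xz$ on $\End_k(W)[x]$ is injective, and its cokernel is the localisation $M=\End_k(W)[z^{-1}]$, with $x$ acting as $z^{-1}$. So $\RHom(\underline W,H)=M$. This is nonzero because $z$ acts injectively, so $H\neq0$.

Precomposition with $n-x$ acts on $M$ by $f\mapsto-z^{-1}(f-zfn)$. The $k[z]$-linear operator $f\mapsto f-zfn$ on $\End_k(W)$ has the inverse $f\mapsto\sum_{r\geq0}z^rfn^r$, the sum being finite on each vector. It is therefore also invertible on $M$. Hence $\RHom(F,H)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}\textnormal{(iii)}]
Let $k=R/I$, let $E$ be as in Lemma~\ref{lem:big}, and put $A=E[u^{\pm1}]$, with $|u|=2$ and zero differential. We regard $A$ as an $R$-algebra through $k$. It is the derived endomorphism algebra of the $k[u^{\pm1}]$-module $V[u^{\pm1}]$, so $\Perf A$ embeds fully faithfully in $\DD(k[u^{\pm1}])$. Every object of the latter category is a direct sum of shifts of $k[u^{\pm1}]$, so no two nonzero objects are semiorthogonal. Thus every element in the image of $\vartheta$ has at most one nonzero component.

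Choose $T$ to be the acyclic closure of $k$ over $R$. By the theorem of Gulliksen and Schoeller \cite[Theorem~6.3.5]{Avr}, the differential of $k\otimes_RT$ is zero. As $k$ has characteristic zero, $k\otimes_RT$ is the free graded-commutative algebra on the adjoined variables. The ring $R$ is not regular, so the Koszul complex on minimal generators of $I$ has nonzero first homology. Hence there is a variable $y$ of degree $-2$. Putting $x=uy$, we find
\[
A_k\simeq A\otimes_k(k\otimes_RT)\cong E[x]\otimes_k\Lambda,
\]
where $\Lambda\neq0$ is generated by $u^{\pm1}$ and the other variables. Tensoring the triangle of Lemma~\ref{lem:big} with $\Lambda$ over $k$ gives a decomposition of $\Perf A_k$ with two nonzero components. After appending $\ell-2$ zero components, it is an element outside the image of $\vartheta$.
\end{proof}

\end{document}
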